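\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\title{A Short Proof of Effective Non-vanishing \\
for Surfaces in Positive Characteristic\footnote{{\it Mathematics Subject
Classification} Primary 14J26; Secondary 14E30, 14G17.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{prob}[prop]{Problem}
\newtheorem*{case}{Case}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Alb}{\mathop{\rm Alb}\nolimits}
\newcommand{\ch}{\mathop{\rm char}\nolimits}

\begin{document}
\maketitle

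\begin{abstract}
We give a short proof of Xie's effective non-vanishing theorem for surfaces
in positive characteristic. One inequality, obtained by interpolating between
two forms of the adjunction formula, replaces the case analysis and covers
all ruled surfaces, including those left open by Xie. One explicit surface
gives counterexamples to the Kawamata-Viehweg vanishing, the logarithmic
Koll\'ar vanishing and the logarithmic semipositivity. As a supplement, using
a theorem of Gu, Sun and Zhou, we remove the remaining exceptions: effective
non-vanishing holds for surfaces in every characteristic.
\end{abstract}

\section{Introduction}\label{S1}

Our subject is the two-dimensional case of a question of Ambro and Kawamata
(cf.\ \cite{am,ka}).

\begin{prob}\label{prob}
Let $(X,B)$ be a Kawamata log terminal pair, where $X$ is a normal proper
surface over an algebraically closed field $k$ and $B$ is an effective
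$\R$-divisor. Suppose that $D$ is a nef Cartier divisor and that
$H=D-(K_X+B)$ is nef and big. Is $H^0(X,D)$ nonzero?
\end{prob}

\begin{defn}
The pair $(X,B)$ is Kawamata log terminal (KLT) if $K_X+B$ is $\R$-Cartier
and, for each birational morphism $\mu:Y\to X$ from a smooth proper surface,
all coefficients of the divisor $B_Y$ given by $K_Y+B_Y=\mu^*(K_X+B)$ are
less than one. A nef divisor $H$ is big if $H^2>0$. We call $X$ ruled,
quasi-elliptic or of general type if its minimal resolution is so; ruled
means birational to the product of a curve and $\PP^1$.
\end{defn}

In characteristic zero, Ambro obtained partial answers by numerical arguments
\cite[\S 4]{am}, and Kawamata answered the question affirmatively by using
the logarithmic semipositivity \cite[Theorem 3.1]{ka}. Xie gave a second
proof, based on the Kawamata-Viehweg vanishing and the Fourier-Mukai
transform \cite[Proposition 3.3]{xie06}. In positive characteristic he
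proved the following result \cite[Theorem 1.13]{xie06}.

\begin{thm}[Xie]\label{xie}
In Problem \ref{prob}, let $\ch(k)>0$.

(1) If $H^0(X,D)=0$, then either $X$ is ruled with $h^1(\OO_X)\geq 2$, or
$\chi(\OO_X)<0$ and $X$ is quasi-elliptic or of general type.

(2) If $X$ is ruled with $h^1(\OO_X)\geq 2$, then $H^0(X,2D)\neq 0$. If in
addition $X$ is relatively minimal or $D$ is not big, then $H^0(X,D)\neq 0$.
\end{thm}

He also showed that the tools of characteristic zero fail on ruled surfaces
\cite[Theorem 1.14]{xie06}. To state them, let $(X,B)$ be a projective KLT
pair with $B$ a $\Q$-divisor, $D$ a Cartier divisor, and $f:X\to C$ a
morphism onto a smooth curve. In characteristic zero we have:
\begin{itemize}
\item {\it Kawamata-Viehweg vanishing} \cite[Theorem 1-2-5]{kmm}.
If $D-(K_X+B)$ is nef and big, then $H^i(X,D)=0$ for $i>0$.
\item {\it Logarithmic Koll\'ar vanishing} \cite[Theorem 10.19]{ko95}.
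If $D\equiv K_X+B+f^*M$ for an ample $\Q$-divisor $M$, then
$H^1(C,R^jf_*\OO_X(D))=0$ for $j\geq 0$.
\item {\it Logarithmic semipositivity} \cite[Theorem 1.2]{ka}.
If $D\sim_\Q K_{X/C}+B$, then $f_*\OO_X(D)$ is semipositive; in particular
it has no quotient line bundle of negative degree.
\end{itemize}

The purpose of this paper is to give simpler proofs of both of Xie's results.
We obtain the first in a stronger form.

\begin{thm}\label{main1}
In Problem \ref{prob}, if $H^0(X,D)=0$, then $\chi(\OO_X)<0$ and $X$ is
quasi-elliptic or of general type. For every ruled surface $X$ we have
$H^0(X,D)\neq 0$.
\end{thm}

This contains all of Theorem \ref{xie}, since the square of a nonzero section
is nonzero.

\begin{thm}\label{main2}
In each characteristic $p>0$ there is a $\PP^1$-bundle over a smooth
projective curve on which the Kawamata-Viehweg vanishing, the logarithmic
Koll\'ar vanishing and the logarithmic semipositivity all fail.
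\end{thm}

The only earlier proof of Theorem \ref{xie} known to us is the original one.
It uses the cone theorem and the Albanese map when $D\equiv 0$, a description
of the curves on a $\PP^1$-bundle in terms of $p$ and the invariant $e$ when
$X$ is relatively minimal, a contraction procedure when $D$ has degree at
most one on the fibers, and further estimates for $2D$ and for non-big $D$.
We replace all of these steps by the inequality
\[ D.(D-K_X)>2g-2 \]
on a ruled surface over a curve of genus $g\geq 1$ (Theorem \ref{ineq}).
Its proof takes about a page and needs only intersection numbers and the
adjunction formula.

The proof owes two ingredients to earlier work. Lemma \ref{ambro} for nef
divisors, its proof, and its use when the nef part of $D-K_X$ has fiber
degree greater than one are due to Ambro
\cite[Lemma 4.2, Proposition 4.1(2a)]{am}. Moving the nef components of $B$
into $H$ and then estimating the negative curve that remains is Xie's
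strategy for $\PP^1$-bundles \cite[Theorem 4.2]{xie06}. What we add is that
Ambro's lemma applies to the negative curves themselves, and that combining
it with adjunction gives a bound (Lemma \ref{interp}) which can be summed
over any number of them.

The counterexamples of \cite{xie06}, simplified in \cite[\S 3]{xie10}, follow
Raynaud \cite{ra}. They are built from Tango curves, the Cartier operator and
extensions split by Frobenius. We keep their mechanism, a smooth purely
inseparable multisection of negative self-intersection, but find such a curve
by a formula in the point-line incidence surface over a Fermat curve.
Incidence varieties were combined with Frobenius by Lauritzen and Rao
\cite{lr} to violate the Kodaira vanishing in higher dimension, and graphs of
Frobenius on Fermat curves occur as negative curves in \cite{cv}.

In \S\ref{S5}, which is not needed for the theorems above, we go one step
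further. A similar estimate handles quasi-elliptic surfaces, and Gu, Sun and
Zhou \cite{gsz} have shown that $\chi(\OO_X)>0$ for surfaces of general type.
This gives the complete answer.

\begin{thm}\label{main3}
In Problem \ref{prob}, $H^0(X,D)\neq 0$ holds in every characteristic.
\end{thm}

Numerical and $\Q$-linear equivalence are written $\equiv$ and $\sim_\Q$.
Curves are irreducible and reduced. A curve on a fibered surface is vertical
if it lies in a fiber, and horizontal otherwise. The characteristic is
arbitrary in \S\ref{S2} and \S\ref{S4}, which together prove
Theorem \ref{main1}. Theorem \ref{main2} is proved in \S\ref{S3}.

\section{Reduction to Cases}\label{S2}

We begin with the usual reduction (cf.\ \cite[\S 3]{ka},
\cite[\S 2]{xie06}).

\begin{prop}\label{reduce}
In proving Theorems \ref{main1} and \ref{main3}, we may suppose that $X$ is
smooth and projective, that $H$ is ample, and, in place of the KLT condition,
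that the coefficients of $B$ lie in $[0,1]$.
\end{prop}

\begin{proof}
Let $\mu:Y\to X$ be the minimal resolution. The smooth proper surface $Y$ is
projective. Since $K_Y$ is $\mu$-nef, the negativity lemma shows that $B_Y$
is effective, and its coefficients are less than one. We have
$H^0(Y,\mu^*D)=H^0(X,D)$. Also $h^i(\OO_Y)=h^i(\OO_X)$, because KLT surface
singularities are rational in every characteristic
\cite[Proposition 2.28]{ko13}. So we may replace $(X,B,D)$ by
$(Y,B_Y,\mu^*D)$.

By Kodaira's lemma, $H\equiv A+E$ for $\R$-divisors $A$ ample and $E$
effective. For small $\varepsilon>0$, the coefficients of $B+\varepsilon E$
are less than one and $H-\varepsilon E\equiv(1-\varepsilon)H+\varepsilon A$
is ample. Replace $B$ by $B+\varepsilon E$.
\end{proof}

We keep these assumptions everywhere except in \S\ref{S3}. As
$(K_X-D).H=-(H+B).H<0$, Serre duality gives $H^2(X,D)=0$. Thus by the
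Riemann-Roch theorem,
\begin{equation}\label{rr}
h^0(X,D)\geq\tfrac12 D.(D-K_X)+\chi(\OO_X).
\end{equation}
Moreover $D.(D-K_X)=D.(H+B)\geq D.H\geq 0$.

We use the following facts from the classification of surfaces
(cf.\ \cite{bm,ba}). A surface with $\kappa=-\infty$ is rational, or is an
iterated blow-up of a $\PP^1$-bundle over a curve of positive genus.
A surface with $\kappa=1$ is elliptic or quasi-elliptic. Surfaces with
$\kappa=0$ and elliptic surfaces have $\chi(\OO_X)\geq 0$. Hence there are
four cases.

\begin{case}[A]
$X$ is rational.
\end{case}

Here $\chi(\OO_X)=1$, so $h^0(X,D)>0$ by (\ref{rr}).

\begin{case}[B]
$\kappa(X)\geq 0$ and $\chi(\OO_X)\geq 0$.
\end{case}

Here $D.H=(K_X+B+H).H\geq H^2>0$, so $h^0(X,D)>0$ by (\ref{rr}).

\begin{case}[C]
There is a morphism $f:X\to C$ onto a smooth curve of genus $g\geq 1$, with
general fiber $F\cong\PP^1$.
\end{case}

Here $\chi(\OO_X)=1-g$. In \S\ref{S4} we prove that $D.(D-K_X)>2g-2$, so
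again $h^0(X,D)>0$ by (\ref{rr}).

\begin{case}[D]
$\chi(\OO_X)<0$, and $X$ is either quasi-elliptic with $\kappa(X)=1$ or of
general type.
\end{case}

These are the exceptions allowed in Theorem \ref{main1}. We return to them in
\S\ref{S5}.

\section{Counterexamples over a Fermat Curve}\label{S3}

Let $\ch(k)=p>0$ and fix a power $q\geq 3$ of $p$. Put
\begin{align*}
C&=\{x\in\PP^2 \mid x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0\},\\
X&=\{(x,y)\in C\times\PP^2 \mid x_0y_0+x_1y_1+x_2y_2=0\},\\
G&=\{((y_0^q:y_1^q:y_2^q),\,y) \mid y\in C\}.
\end{align*}
The curve $C$ is smooth, and the first projection $f:X\to C$ is a
$\PP^1$-bundle. The equation of $C$ shows that $G\subset X$. Being the graph
of a morphism defined on $C$, the curve $G$ is smooth.

Let $A$ and $T$ be the pull-backs to $X$ of a line in the $x$-plane and in
the $y$-plane. Then $\alpha A+\beta T$ is ample for $\alpha,\beta>0$, and
adjunction in $C\times\PP^2$ gives $K_{X/C}\sim A-2T$. We have
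\[ A^2=0,\qquad A.T=T^2=q+1,\qquad G.A=q(q+1),\qquad G.T=q+1. \]
Since $X$ has Picard number two, it follows that $G\equiv qT-(q-1)A$.
Therefore, for any rational number $c$,
\begin{equation}\label{class}
f^*K_C-(K_X+cG)\equiv(2-cq)\,T+\bigl(c(q-1)-1\bigr)A.
\end{equation}
All three examples are read off from this formula.

\begin{ex}\label{ex1}
{\it The Kawamata-Viehweg vanishing fails on $X$, even for a nef divisor.}

As $q\geq 3$, there is a rational $c$ with $1/(q-1)<c<2/q<1$. The pair
$(X,cG)$ is KLT, the divisor $D=f^*K_C$ is nef, and $D-(K_X+cG)$ is ample by
(\ref{class}). But $H^1(X,D)=H^1(C,K_C)\neq 0$. (This choice of $D$ is the
one made for $p=2$ in \cite[Example 3.7]{xie06}.) \qed
\end{ex}

\begin{ex}\label{ex2}
{\it The logarithmic Koll\'ar vanishing fails for $f$.}

Take $B=\frac2qG$, so that $(X,B)$ is KLT, and $D=f^*K_C$. By (\ref{class}),
$D-(K_X+B)\equiv\frac{q-2}{q}A$. A line bundle of degree zero on the fibers
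of a $\PP^1$-bundle is a pull-back, so there is a $\Q$-divisor $M$ on $C$
with
\begin{equation}\label{M}
D\sim_\Q K_X+B+f^*M,\qquad \deg M=\frac{(q-2)(q+1)}{q}>1.
\end{equation}
Thus $M$ is ample, while $H^1(C,f_*\OO_X(D))=H^1(C,K_C)\neq 0$. \qed
\end{ex}

\begin{ex}\label{ex3}
{\it The logarithmic semipositivity fails for $f$.}

Fix a point $o\in C$. By (\ref{M}), $M-o$ is ample, so for a sufficiently
divisible $m\geq 4$ there is a reduced divisor $R\in|m(M-o)|$. Put
$B'=\frac2qG+\frac1mf^*R$ and $D'=-f^*o$. Then $D'\sim_\Q K_{X/C}+B'$ by
(\ref{M}), whereas $f_*\OO_X(D')=\OO_C(-o)$ has negative degree.

It remains to check that $(X,B')$ is KLT. At every point $B'$ has
multiplicity at most $2/q+1/m<1$. When a point is blown up, the exceptional
curve therefore gets a negative coefficient, and the strict transform of $B'$
again has multiplicity less than one everywhere. By induction, on any
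iterated blow-up $Y$ of $X$ the divisor $B'_Y$ is bounded above by the strict
transform of $B'$, whose coefficients are less than one. \qed
\end{ex}

This proves Theorem \ref{main2}.

\section{Ruled Surface Case}\label{S4}

Throughout this section $f:X\to C$, $F$ and $g\geq 1$ are as in Case (C).
The first lemma is Ambro's, with nefness required only along the fibers.

\begin{lem}\label{ambro}
Let $Z$ be an $\R$-divisor on $X$ with $Z.F=1$ and with nonnegative degree on
every vertical curve. Then $(K_X+Z).Z\geq 2g-2$.
\end{lem}

\begin{proof}
If $f$ is a $\PP^1$-bundle, then $Z\equiv S+yF$ for a section $S$ and some
$y\in\R$, and
\[ (K_X+Z).Z=(K_X+S).S+y(K_X.F+2)=2g-2. \]
Otherwise let $\pi:X\to X'$ contract a vertical $(-1)$-curve $E$. Put
$Z'=\pi_*Z$ and $m=Z.E$, so that $Z=\pi^*Z'-mE$. Since $E$ is part of a
fiber, $0\leq m\leq Z.F=1$. By the projection formula $Z'$ satisfies the
hypotheses on $X'$, and
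\[ (K_X+Z).Z=(K_{X'}+Z').Z'+m(1-m). \]
We conclude by induction on the Picard number.
\end{proof}

\begin{lem}\label{interp}
Let $\Gamma$ be a horizontal curve and $d=\Gamma.F$. Then
\[ (K_X+t\Gamma).\Gamma\geq\frac{2g-2}{t}
\qquad\text{for}\quad \frac1d\leq t\leq 1. \]
\end{lem}

\begin{proof}
The left side is affine in $t$ and the right side is convex, so it is enough
to check the endpoints. For $t=1/d$, apply Lemma \ref{ambro} to $\Gamma/d$.
For $t=1$, adjunction turns the claim into $p_a(\Gamma)\geq g$. This holds
because the normalization of $\Gamma$ is a finite cover of $C$, and the genus
does not drop in a finite cover, separable or not
(cf.\ \cite[IV.2.5.4]{ha}).
\end{proof}

\begin{thm}\label{ineq}
Let $B$ be an $\R$-divisor on $X$ with coefficients in $[0,1]$, and $H$ an
ample $\R$-divisor. If $D=K_X+B+H$ is nef, then $D.(D-K_X)>2g-2$.
\end{thm}

\begin{proof}
Let $N$ be the part of $B$ supported on curves of negative self-intersection.
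The other components of $B$ are nef, so $P=H+B-N$ is ample. We have
$D-K_X=P+N$, and $D.P$ and $D.N$ are nonnegative. It suffices to show that
one of them exceeds $2g-2$. Put $a=P.F$ and $n=N.F$. Since
$a+n=D.F+2\geq 2$, either $a>1$ or $n\geq 1$.

(1) Suppose $a>1$. Using $N.P\geq 0$, then $P^2>0$, and then Lemma
\ref{ambro} for $P/a$, we get
\[ D.P\geq(K_X+P).P>(K_X+P/a).P\geq a(2g-2)\geq 2g-2. \]

(2) Suppose $n\geq 1$. Let $\Gamma$ be a horizontal component of $N$, with
coefficient $b$ and with $d=\Gamma.F$. Put $t=\min\{1,n/d\}$. Then
$1/d\leq t\leq 1$, and $b\leq t$ because $b\leq 1$ and $bd\leq n$. Using
$P.\Gamma>0$ and $(N-b\Gamma).\Gamma\geq 0$, then $\Gamma^2<0$, and then
Lemma \ref{interp}, we get
\[ D.\Gamma>(K_X+b\Gamma).\Gamma\geq(K_X+t\Gamma).\Gamma
\geq\frac{2g-2}{t}\geq\frac{2g-2}{n}\,\Gamma.F. \]
Multiply by $b$ and sum over the horizontal components of $N$, of which there
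is at least one. The vertical components contribute nonnegatively to $D.N$
and nothing to $N.F$. Hence $D.N>\frac{2g-2}{n}\,N.F=2g-2$.
\end{proof}

This settles Case (C). The proof of Theorem \ref{main1}, and with it that of
Theorem \ref{xie}, is complete.

\begin{rem}
In characteristic zero Case (D) is empty. So we have also reproved Kawamata's
non-vanishing theorem for surfaces, using neither the Kawamata-Viehweg
vanishing nor semipositivity.
\end{rem}

\section{Remaining Cases}\label{S5}

We now treat Case (D), which lies outside Theorem \ref{xie}.

\begin{prop}\label{qe}
If $X$ is quasi-elliptic with $\kappa(X)=1$ and $\chi:=\chi(\OO_X)<0$, then
$H^0(X,D)\neq 0$.
\end{prop}

\begin{proof}
Let $f:X\to C$ be the quasi-elliptic fibration, $F$ its general fiber, $g$
the genus of $C$, and $X_0$ the relatively minimal model. Put
$\lambda=2g-2+\chi$. By the canonical bundle formula
\cite[II, Theorem 2]{bm}, $K_{X_0}\equiv\lambda'F$ for some
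$\lambda'\geq\lambda$. Hence $K_X\equiv\lambda F+V$ with $V$ an effective
vertical $\Q$-divisor, and $K_{X_0}^2=0$. Since $F$ is a rational curve, the
Albanese map factors through $C$, so $b_1(X_0)=2\dim\Alb(X_0)=2g$. As
$b_2(X_0)\geq 2$, Noether's formula gives $12\chi=c_2(X_0)\geq 4-4g$. Thus
\[ 2g-2>\lambda\geq-5\chi>0. \]
By (\ref{rr}) it is enough to prove $D.(H+B)\geq\lambda/2$, for then
$h^0(X,D)\geq\lambda/4+\chi>0$.

Let $\Gamma$ be a horizontal component of $B$, with coefficient $b$. We have
$K_X.\Gamma\geq\lambda\,\Gamma.F$, and
$(K_X+\Gamma).\Gamma\geq 2g-2>\lambda$ since $p_a(\Gamma)\geq g$. Therefore
\[ D.\Gamma\geq(K_X+b\Gamma).\Gamma\geq(1-b)\lambda\,\Gamma.F+b\lambda
\geq\lambda. \]
If $b\geq 1/2$ for some such $\Gamma$, then $D.B\geq\lambda/2$ and we are
done. Otherwise $D.\Gamma\geq\frac\lambda2\Gamma.F$ for every component
$\Gamma$ of $B$. Since also $D.H\geq K_X.H\geq\lambda H.F$, we obtain
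$D.(H+B)\geq\frac\lambda2(H+B).F$. Finally $(H+B).F=(D-K_X).F$ is a positive
integer, so $D.(H+B)\geq\lambda/2$.
\end{proof}

For surfaces of general type we quote the main result of \cite{gsz}.

\begin{thm}[Gu-Sun-Zhou]\label{gsz}
A minimal smooth projective surface $S$ of general type over an algebraically
closed field of positive characteristic satisfies
$K_S^2\leq 32\chi(\OO_S)$. In particular $\chi(\OO_S)>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main3}]
Only Case (D) is left, and it can occur only if $\ch(k)>0$. By Theorem
\ref{gsz}, $X$ is not of general type, so Proposition \ref{qe} applies.
\end{proof}

\small
\begin{thebibliography}{KMM87}

\bibitem[Am99]{am}
F. Ambro, Ladders on Fano varieties,
{\it J. Math. Sci.}, {\bf 94} (1999), 1126--1135; arXiv:alg-geom/9710005.

\bibitem[Ba01]{ba}
L. B\u{a}descu, {\it Algebraic surfaces}, Springer, 2001.

\bibitem[BM]{bm}
E. Bombieri, D. Mumford,
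Enriques' classification of surfaces in char.\ $p$, II,
in {\it Complex Analysis and Algebraic Geometry}, 1977, 23--42;
III, {\it Invent. Math.}, {\bf 35} (1976), 197--232.

\bibitem[CD21]{cv}
R. Cheng, R. van Dobben de Bruyn,
Unbounded negativity on rational surfaces in positive characteristic,
arXiv:2103.02172.

\bibitem[GSZ23]{gsz}
Y. Gu, X. Sun, M. Zhou,
Slope inequalities and a Miyaoka-Yau type inequality,
{\it J. Eur. Math. Soc.}, {\bf 25} (2023), 611--632.

\bibitem[Ha77]{ha}
R. Hartshorne, {\it Algebraic geometry}, Springer, 1977.

\bibitem[Ka00]{ka}
Y. Kawamata, On effective non-vanishing and base-point-freeness,
{\it Asian J. Math.}, {\bf 4} (2000), 173--182; arXiv:math/0003169.

\bibitem[KMM87]{kmm}
Y. Kawamata, K. Matsuda, K. Matsuki,
Introduction to the minimal model problem,
{\it Adv.\ Stud.\ Pure Math.}, {\bf 10} (1987), 283--360.

\bibitem[Ko95]{ko95}
J. Koll\'ar, {\it Shafarevich maps and automorphic forms},
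Princeton Univ.\ Press, 1995.

\bibitem[Ko13]{ko13}
J. Koll\'ar, {\it Singularities of the minimal model program},
Cambridge Tracts in Math., {\bf 200}, 2013.

\bibitem[LR96]{lr}
N. Lauritzen, A. P. Rao,
Elementary counterexamples to Kodaira vanishing in prime characteristic,
arXiv:alg-geom/9604012.

\bibitem[Ra78]{ra}
M. Raynaud,
Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$,
in {\it C. P. Ramanujam --- A tribute}, 1978, 273--278.

\bibitem[Xie06]{xie06}
Q. Xie,
Effective non-vanishing for algebraic surfaces in positive characteristic,
{\it J. Algebra}, {\bf 305} (2006), 1111--1127; arXiv:math/0509086.

\bibitem[Xie10]{xie10}
Q. Xie,
Counterexamples to the Kawamata-Viehweg vanishing on ruled surfaces in
positive characteristic,
{\it J. Algebra}, {\bf 324} (2010), 3494--3506; arXiv:math/0702554.

\end{thebibliography}
\end{document}
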